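\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\COC}{\Phi\textup{-}\mathbf{COC}}
\newcommand{\Alg}{\mathrm{PsAlg}(T)}
\newcommand{\Kl}{\mathrm{Kl}(T)}
\newcommand{\Res}{\mathrm{Res}(T)}
\newcommand{\tto}{\Rightarrow}
\newcommand{\ol}{\overline}

\title{Pseudoalgebras for relative pseudomonads, revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

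\begin{abstract}
We give short proofs of two theorems of Arkor, Saville, and Slattery: the pseudoalgebras for a relative pseudomonad $T$ form the terminal resolution of $T$, and the pseudoalgebras for a free $\Phi$-cocompletion are the $\Phi$-cocomplete categories. The first proof reads each associativity law as the statement that a 2-cell belongs to an auxiliary bicategory. The second constructs colimits by an argument that needs only the invertibility of certain 2-cells. We also show that terminality requires morphisms of resolutions to preserve extensions and units, and that this is not automatic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The algebras for a monad form the terminal adjunction inducing it~\cite{EM}, and the same holds for relative monads~\cite{ACU}. The proofs take a few lines. In two dimensions, equations become invertible 2-cells subject to coherence laws, and checking these laws can take much longer. The aim of this paper is to show that, for relative pseudomonads, most of the checking can be avoided.

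\subsection*{Relative pseudomonads and their algebras}

Fiore, Gambino, Hyland, and Winskel~\cite{FGHW} defined relative pseudomonads in order to treat constructions, such as that of presheaves, that increase size. Arkor, Saville, and Slattery~\cite{ASS}, continuing work in Slattery's thesis~\cite{Sla}, studied their pseudoalgebras. Their central theorem and its principal application are as follows.
\begin{enumerate}
\item[(I)] For every relative pseudomonad $T$, the pseudoalgebras form a bicategory $\Alg$ with a free--forgetful relative pseudoadjunction inducing $T$, and this resolution of $T$ is 2-terminal \cite[Theorems 3.21 \& 6.10]{ASS}. Hence the Kleisli bicategory embeds in $\Alg$.
\item[(II)] If $T$ is the free cocompletion under a class $\Phi$ of small colimits, the comparison from the 2-category of $\Phi$-cocomplete categories to $\Alg$ is a biequivalence \cite[Theorem 7.14]{ASS}.
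\end{enumerate}
We prove both, for arbitrary bicategories and arbitrary $\Phi$ respectively, without using any result of~\cite{ASS}.

One definition needs correcting. In~\cite{ASS}, morphisms of resolutions are not required to preserve the extensions $f^\sharp$ and the units $\eta_f$. Their preservation is asserted in \cite[Lemma 6.2]{ASS} and then used to prove uniqueness in (I). It can fail, and without it the uniqueness statement is false (Example~\ref{counterexample}). We therefore include it in Definition~\ref{resolution}. Statement (II) is unaffected.

\subsection*{The simplified proofs}

The original proof of (I) checks the laws separately for identities, composites, and counits, and treats the comparison by analogy with the proof of \cite[Theorem 3.8]{FGHW}. We work instead in a bicategory $\I$ of objects with an extension operator subject to no laws. The associativity law for a morphism says that its structure cells are 2-cells of $\I$, the associativity law for an algebra is a special case, and the unit law for a morphism is redundant (Section~\ref{sec:algebras}). Composites then satisfy the laws because 2-cells compose. The comparison satisfies them because its structure cells are images of 2-cells under a pseudofunctor into $\I$ (Section~\ref{sec:resolutions}).

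The original proof of (II) establishes the universal property of a cocone by four diagram chases, and then applies the theories of doctrinal adjunction and lax-idempotent pseudoalgebras developed in \cite[\S\S4--5]{ASS}. We use the same cocone, but need only know that a certain comparison map is invertible, rather than an identity. This requires neither pseudoalgebra law (Lemma~\ref{key}). The rest follows directly from the universal property of the cocompletion (Section~\ref{sec:cocompletions}).

\subsection*{Related work}

The bicategory $\I$ is a simpler version of the inserter in \cite[\S3.4]{ASS}. There it is compared with $\Alg$ after the latter has been built, whereas here it carries the proof. That structure cells are themselves algebra 2-cells is familiar for ordinary pseudomonads. Lemmas~\ref{unit} and~\ref{theta} adapt Kelly's cancellation argument~\cite{Kel64}. The first generalises \cite[Lemma 3.15]{ASS}, and the second is \cite[Lemma 3.2(ii)]{FGHW}.

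In Lemma~\ref{key}, the map $\kappa$ comes from \cite[Lemma 7.8]{ASS}, and $\sigma$ plays the role of Kock's 2-cell $Ti \tto iT$~\cite{Koc}. The last step of that lemma adapts a standard way of recognising reflections by invertibility alone \cite[Proposition 5.2.7.4]{Lur}, \cite[Lemma 2.1.11]{RV}, which Abell\'an and Blom~\cite{AB} apply to non-relative lax-idempotent monads. Arkor and McDermott~\cite{AM} discuss the enriched analogue of (II), which we do not treat. I know of no proofs of (I) and (II) beyond those of~\cite{ASS,Sla}.

\section{Background}

\subsection{Conventions}

Fix a pseudofunctor $J \colon \A \to \E$ between bicategories. The letters $X, Y, Z$ range over objects of $\A$. We write horizontal composition by juxtaposition and vertical composition by a dot. Associators, unitors, and the constraints of pseudofunctors are omitted, as the coherence theorem for pseudofunctors permits \cite[\S2.3]{Gur}. The families of 2-cells below are natural in their 1-cell arguments, and so commute with the omitted constraints.

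\subsection{Relative pseudomonads and pseudoalgebras}

We recall the definitions of \cite[\S3]{FGHW} and \cite[\S3]{ASS}; for $J$ the identity, see~\cite{MW}. The data of a \emph{$J$-relative pseudomonad} $T$ are objects $TX \in \E$, 1-cells $i = i_X \colon JX \to TX$, functors $(-)^* \colon \E[JX, TY] \to \E[TX, TY]$, and natural invertible 2-cells
\[
\mu_{g,f} \colon (g^* f)^* \tto g^* f^*, \qquad \eta_f \colon f \tto f^* i, \qquad \theta_X \colon i_X^* \tto 1_{TX}.
\]

\begin{definition}
A \emph{pseudoalgebra} is an object $A \in \E$ with functors $(-)^a \colon \E[JX, A] \to \E[TX, A]$ and natural invertible 2-cells $\hat a_{g,f} \colon (g^a f)^a \tto g^a f^*$ and $\tilde a_g \colon g \tto g^a i$, for $f \colon JX \to TY$ and $g \colon JY \to A$. Whenever the composites are defined, these must satisfy
\begin{gather}
\hat a_{k,g} f^* \cdot \hat a_{k^a g, f} = k^a \mu_{g,f} \cdot \hat a_{k, g^* f} \cdot (\hat a_{k,g} f)^a, \tag{A1}\\
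g^a \theta \cdot \hat a_{g,i} \cdot (\tilde a_g)^a = 1. \tag{A2}
\end{gather}
\end{definition}

The axioms for $T$ say that each $FY := (TY, (-)^*, \mu, \eta)$ is a pseudoalgebra, called \emph{free}. In any pseudoalgebra the functor $(-)^a$ is faithful, since $\tilde a$ is a natural isomorphism.

\begin{definition}
A \emph{pseudomorphism} $A \to B$ is a 1-cell $h$ of $\E$ with natural invertible 2-cells $\ol h_f \colon (hf)^b \tto h f^a$, for $f \colon JX \to A$, satisfying
\begin{gather}
\ol h_g f^* \cdot \hat b_{hg,f} = h \hat a_{g,f} \cdot \ol h_{g^a f} \cdot (\ol h_g f)^b, \tag{M1}\\
\ol h_f i \cdot \tilde b_{hf} = h \tilde a_f. \tag{M2}
\end{gather}
A \emph{transformation} $h \tto k$ is a 2-cell $\alpha$ of $\E$ satisfying
\begin{equation}
\alpha f^a \cdot \ol h_f = \ol k_f \cdot (\alpha f)^b. \tag{T}
\end{equation}
\end{definition}

\subsection{Relative pseudoadjunctions}

A \emph{$J$-relative pseudoadjunction} consists of a pseudofunctor $R \colon \C \to \E$, objects $LX \in \C$, 1-cells $i \colon JX \to RLX$, and adjoint equivalences
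\[
(-)^\sharp \colon \E[JX, RC] \rightleftarrows \C[LX, C] : R(-)\,i
\]
with unit $\eta_f \colon f \tto R(f^\sharp) i$ and counit $\varepsilon_p \colon (Rp\, i)^\sharp \tto p$. A 2-cell $\gamma \colon f^\sharp \tto p$ is determined by its \emph{transpose} $R\gamma\, i \cdot \eta_f$. For $h \colon C \to D$ and $f \colon JX \to RC$, let
\[
\chi_{h,f} \colon (Rh\, f)^\sharp \tto h f^\sharp
\]
be the invertible 2-cell with transpose $Rh\, \eta_f$. The \emph{induced} relative pseudomonad \cite[Theorem 3.8]{FGHW} has the same $i$ and $\eta$, and
\[
TX = RLX, \qquad f^* = R(f^\sharp), \qquad \mu_{g,f} = R\chi_{g^\sharp, f}, \qquad \theta_X = R\varepsilon_{1_{LX}}.
\]

\section{The bicategory of pseudoalgebras}\label{sec:algebras}

In this section we construct $\Alg$ and its relative pseudoadjunction, for a fixed relative pseudomonad $T$. We begin by setting the laws aside.

\subsection{An auxiliary bicategory}

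\begin{definition}
An object of $\I$ is an object $A \in \E$ with functors $(-)^a \colon \E[JX, A] \to \E[TX, A]$. A 1-cell is a 1-cell $h \colon A \to B$ of $\E$ with natural invertible 2-cells $\ol h_f \colon (hf)^b \tto h f^a$. A 2-cell is a 2-cell of $\E$ satisfying (T). Composites and identities are given by
\[
\ol{h'h}_f := h' \ol h_f \cdot \ol{h'}_{hf}, \qquad \ol 1_f := 1.
\]
\end{definition}

This composition is the pasting of squares of functors, so it is associative and unital: that is, the associators and unitors of $\E$ satisfy (T). Condition (T) is clearly stable under vertical composition and inverses. It is stable under whiskering $\alpha \mapsto \alpha h$ by interchange. Finally, for $\alpha \colon h \tto k$, naturality of $\ol{h'}$ shows that
\begin{equation}\label{whisker}
\text{(T) for $h'\alpha$ is (T) for $\alpha$, whiskered by $h'$ and precomposed with $\ol{h'}_{hf}$.}
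\end{equation}
Thus $\I$ is a bicategory, with a strict, locally faithful projection to $\E$.

Suppose that $A$ carries the data of a pseudoalgebra. For $g \colon JY \to A$, we regard $g^a$ as the 1-cell $(g^a, \hat a_{g,-}) \colon FY \to A$ of $\I$. Naturality of $\hat a$ in $g$ makes $(-)^a$ a functor $\E[JY, A] \to \I[FY, A]$.

\begin{lemma}\label{dictionary}
Let $A$ and $B$ carry the data of pseudoalgebras, with no laws assumed.
\begin{enumerate}
\item A 1-cell $h \colon A \to B$ of $\I$ satisfies \textup{(M1)} if and only if every $\ol h_g \colon (hg)^b \tto h g^a$ is a 2-cell of $\I$.
\item $A$ satisfies \textup{(A1)} if and only if every $k^a \colon FZ \to A$ satisfies \textup{(M1)}.
\end{enumerate}
\end{lemma}

\begin{proof}
The structure cells of $(hg)^b$ and $hg^a$ at $f$ are $\hat b_{hg,f}$ and $h\hat a_{g,f} \cdot \ol h_{g^a f}$, so (T) for $\ol h_g$ is the equation (M1). For $h = k^a$, that equation is (A1).
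\end{proof}

\begin{lemma}\label{unit}
For a 1-cell $h \colon A \to B$ of $\I$ between pseudoalgebras, \textup{(M1)} implies \textup{(M2)}. In particular, every $k^a$ is a pseudomorphism.
\end{lemma}

\begin{proof}
Take (M1) at the pair $(f, i)$ and postcompose with $h f^a \theta$. By interchange and (A2) for $B$, the left side becomes $\ol h_f \cdot (\tilde b_{hf}^{-1})^b$. By (A2) for $A$ and naturality of $\ol h$, the right side becomes
\[
h(\tilde a_f^{-1})^a \cdot \ol h_{f^a i} \cdot (\ol h_f i)^b = \ol h_f \cdot (h \tilde a_f^{-1} \cdot \ol h_f i)^b.
\]
Cancel $\ol h_f$ and use faithfulness of $(-)^b$.
\end{proof}

A pseudomorphism is therefore just a 1-cell of $\I$ whose structure cells are 2-cells of $\I$. Identities have this property, and composites inherit it by the formula for $\ol{h'h}$. Hence pseudoalgebras, pseudomorphisms, and transformations form a bicategory $\Alg$, with a strict, locally faithful forgetful pseudofunctor $U \colon \Alg \to \E$. It is a 2-category when $\E$ is.

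\subsection{The free--forgetful relative pseudoadjunction}

\begin{lemma}\label{theta}
The 2-cell $\theta_X \colon i^* \tto 1_{FX}$ is a transformation.
\end{lemma}

\begin{proof}
By (A2), $i^*\theta$ is inverse to $\mu_{i,i} \cdot (\eta_i)^*$, which is a 2-cell of $\I$ by Lemma~\ref{dictionary}. Since $i^* \cong 1$ in $\E$, whiskering by $i^*$ is faithful. So $\theta$ satisfies (T) by \eqref{whisker}.
\end{proof}

\begin{theorem}\label{free}
The free pseudoalgebras and $U$ form a $J$-relative pseudoadjunction inducing $T$. For $f \colon JX \to B$, it has $f^\sharp = f^b$ and $\eta_f = \tilde b_f$, and for each pseudomorphism $h$ it has $\chi_{h,f} = \ol h_f$.
\end{theorem}

\begin{proof}
We have a functor $(-)^b \colon \E[JX, B] \to \Alg[FX, B]$ and a natural isomorphism $\tilde b_f \colon f \tto f^b i$. For a pseudomorphism $p \colon FX \to B$, put
\[
\varepsilon_p := p\theta \cdot \ol p_i \colon (pi)^b \tto p.
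\]
This is an invertible transformation by Lemmas~\ref{dictionary} and~\ref{theta}, and is natural in $p$ by (T) and interchange. The triangle identity $\varepsilon_{f^b} \cdot (\tilde b_f)^b = 1$ is (A2). As the unit and counit are invertible, the other triangle identity follows.

By Lemma~\ref{dictionary}, $\ol h_f$ is a transformation, and (M2) says that its transpose is $h \tilde a_f$. Thus $\chi_{h,f} = \ol h_f$. In particular $\chi_{g^*, f} = \mu_{g,f}$, while $\varepsilon_1 = \theta$ by definition. So the induced relative pseudomonad is $T$.
\end{proof}

\section{The terminal resolution}\label{sec:resolutions}

We now prove the universal property of $\Alg$ and deduce the embedding of the Kleisli bicategory. We then explain why our definition of morphism cannot be weakened to that of~\cite{ASS}.

\begin{definition}\label{resolution}
The 2-category $\Res$ has as objects the \emph{resolutions} of $T$, that is, the relative pseudoadjunctions inducing exactly $T$. A \emph{morphism} $(\C, L, R, \sharp, \eta) \to (\C', L', R', \sharp', \eta')$ is a pseudofunctor $M \colon \C \to \C'$ such that
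\begin{enumerate}
\item $R'M = R$ and $MLX = L'X$;
\item $M((-)^\sharp) = (-)^{\sharp'}$ and $\eta = \eta'$ on each category $\E[JX, RC]$.
\end{enumerate}
A 2-cell is a pseudonatural transformation with identity components, whose naturality cells are sent to identities by $R'$.
\end{definition}

\begin{theorem}\label{terminal}
The resolution of Theorem~\ref{free} is 2-terminal in $\Res$.
\end{theorem}

\begin{proof}
Let $(\C, L, R, \sharp, \eta)$ be a resolution. For $\alpha \colon h \tto k$ and $\beta \colon f \tto g$, we have
\begin{gather}
\chi_{k,g} \cdot (R\alpha\, \beta)^\sharp = \alpha \beta^\sharp \cdot \chi_{h,f}, \label{chi1}\\
\chi_{h'h, f} = h'\chi_{h,f} \cdot \chi_{h', Rh\, f}, \qquad \chi_{1,f} = 1, \label{chi2}\\
f^\sharp \varepsilon_1 \cdot \chi_{f^\sharp, i} \cdot (\eta_f)^\sharp = 1. \label{chi3}
\end{gather}
Indeed, both sides of \eqref{chi1} have transpose $R\alpha\,(\eta_g \cdot \beta)$. Both sides of the equations \eqref{chi2} have transposes $Rh'\, Rh\, \eta_f$ and $\eta_f$ respectively. The left side of \eqref{chi3} has transpose $R(f^\sharp)(R\varepsilon_1\, i \cdot \eta_i) \cdot \eta_f = \eta_f$, by a triangle identity.

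\emph{Existence.} Define $K \colon \C \to \I$ by
\[
KC := (RC, R((-)^\sharp)), \qquad Kh := (Rh, R\chi_{h,-}), \qquad K\alpha := R\alpha.
\]
By \eqref{chi1}, $Kh$ is a 1-cell and $K\alpha$ a 2-cell of $\I$. The equations \eqref{chi2} say that the constraints of $R$ are 2-cells of $\I$. So $K$ is a pseudofunctor lifting $R$.

Write $(-)^c$ for the extension operator of $KC$, and put $\hat c_{g,f} := R\chi_{g^\sharp, f}$ and $\tilde c := \eta$. Then $g^c = K(g^\sharp)$ as 1-cells of $\I$, and $KLX = FX$ because the resolution induces $T$. The structure cell $\ol{Kh}_g$ is $K(\chi_{h,g})$, hence a 2-cell of $\I$. By Lemma~\ref{dictionary}, every $Kh$ satisfies (M1), and taking $h = k^\sharp$ gives (A1). Applying $R$ to \eqref{chi3} gives (A2), and Lemma~\ref{unit} then gives (M2). Thus $K$ lands in $\Alg$, and it is a morphism of resolutions by construction.

\emph{Uniqueness.} Let $M \colon \C \to \Alg$ be a morphism of resolutions. By definition, $MC$ has the same carrier, extension operator, and unit cells as $KC$. Since $M$ preserves transposes, $M\chi_{h,f} = \chi_{Mh,f}$, so Theorem~\ref{free} gives $\ol{Mh}_f = R\chi_{h,f}$. Taking $h = g^\sharp$ shows that the associativity cells of $MC$ are also those of $KC$. Hence $M$ and $K$ agree on objects and 1-cells. They agree on 2-cells and constraints because $U$ is strict and locally faithful. For the same reason, the only 2-cell $K \tto K$ in $\Res$ is the identity.
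\end{proof}

The Kleisli bicategory $\Kl$, whose hom-categories are $\E[JX, TY]$, carries a resolution in which $L$ is the identity on objects \cite[Theorems 4.1 \& 4.4, Remark 4.5]{FGHW}.

\begin{corollary}
The unique morphism of resolutions $\Kl \to \Alg$ is a biequivalence onto the full sub-bicategory of free pseudoalgebras. If $\E$ is a 2-category, so is this sub-bicategory.
\end{corollary}

\begin{proof}
For any resolution, $K \colon \C[LX, C] \to \Alg[FX, KC]$ commutes with the equivalences from both sides to $\E[JX, RC]$, and so is an equivalence. In $\Kl$, every object has the form $LX$.
\end{proof}

\begin{example}\label{counterexample}
Theorem~\ref{terminal} fails if condition (2) is dropped from Definition~\ref{resolution}, as it is in \cite[Definition 6.1]{ASS}. Let $\A$ be the terminal bicategory, let $\C = \E = \Cat$, let $R$ be the identity, and let $J$ and $L$ pick out the terminal category. Choose a natural automorphism $z_C$ of the identity functor of each small category $C$. Setting $f^\sharp = f$, $\eta_f = z_C f$, and $\varepsilon_p = z_C^{-1} p$ gives a relative pseudoadjunction. The induced $T$ does not depend on $z$, since $\Cat[1,1]$ is trivial.

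Each choice yields a comparison $K_z \colon \Cat \to \Alg$. Condition (1) does not mention $\eta$, so every $K_z$ satisfies it for the single resolution with $z = 1$. Now take $z_C$ nontrivial when $C$ is the group of order two. Then $K_z C$ and $K_1 C$ have different unit cells. So $K_z$ and $K_1$ differ on objects, and there is not even a 2-cell between them.
\end{example}

\section{Free cocompletions}\label{sec:cocompletions}

We turn to statement (II). For a category $D$, let $j \colon D \to D_\top$ be the inclusion into the category obtained by adjoining a new terminal object. Fix classes $\Phi \subseteq \Phi'$ of small categories such that $D_\top \in \Phi'$ for each $D \in \Phi$. Let $J$ be the inclusion of the full sub-2-category spanned by $\Phi'$ into the 2-category $\CAT$ of locally small categories. The main case is that in which $\Phi'$ contains all small categories.

Write $\COC$ for the 2-category of locally small categories with chosen $\Phi$-colimits, $\Phi$-cocontinuous functors, and natural transformations. For small $X$, let $TX$ be the closure of the representables under $\Phi$-colimits in the presheaf category, and let $i \colon X \to TX$ be the Yoneda embedding. We use the universal property of $TX$ \cite[Theorem 5.35]{Kel82}:
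\begin{quote}
$TX$ is $\Phi$-cocomplete and, for each $\Phi$-cocomplete $B$, restriction along $i$ is an equivalence from the category of $\Phi$-cocontinuous functors $TX \to B$ to $[X, B]$.
\end{quote}
This gives a relative pseudoadjunction with apex $\COC$. From now on $T$ is the relative pseudomonad it induces. Every $f^*$ is $\Phi$-cocontinuous.

\subsection{Constructing colimits}

A functor $k \colon D_\top \to A$ is a cocone under $kj$. It is colimiting exactly when the restriction map
\[
r \colon [D_\top, A](k, k') \to [D, A](kj, k'j)
\]
is bijective for every $k'$. In particular, a natural transformation between colimiting cocones is invertible as soon as its restriction to $D$ is.

\begin{lemma}\label{key}
Let $D \in \Phi$ and let $u \colon D_\top \to TD$ be a colimiting cocone under $i_D$. For every pseudoalgebra $A$ and functor $f \colon D \to A$, the cocone $f^a u$ is colimiting.
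\end{lemma}

\begin{proof}
Write $i$ for $i_{D_\top}$, and put $w := (ij)^* \colon TD \to T(D_\top)$. The cocone $wu$ is colimiting, so the isomorphism $wuj = w\, i_D \cong ij$ extends to some $\sigma \colon wu \tto i$. Both $u^* w u$ and $u^* i \cong u$ are colimiting, so $u^*\sigma$ is invertible.

For $k \colon D_\top \to A$, the isomorphisms $\tilde a$ and $\hat a$ give a composite
\[
\kappa_k \colon\quad (kj)^a u \;\cong\; (k^a i j)^a u \;\cong\; k^a w u \xrightarrow{\;k^a \sigma\;} k^a i \;\cong\; k,
\]
natural in $k$. Each $\kappa_k j$ is invertible, since $\sigma j$ is. Now fix $k := f^a u$. Then $k^a \cong f^a u^*$, so $k^a \sigma$ is invertible, and hence so is $\kappa_k$.

For any $k'$, we may therefore define
\[
e \colon [D, A](kj, k'j) \to [D_\top, A](k, k'), \qquad e(\alpha) := \kappa_{k'} \cdot \alpha^a u \cdot \kappa_k^{-1}.
\]
Naturality of $\kappa$ gives $er = 1$. Moreover $e$ is injective. Indeed $e(\alpha) j$ determines $\alpha^a uj = \alpha^a i_D$, because $\kappa_{k'} j$ is invertible, and this determines $\alpha$ through $\tilde a$. So $e$ is bijective, with inverse $r$.
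\end{proof}

\begin{corollary}\label{cocomplete}
Pseudoalgebras are $\Phi$-cocomplete and pseudomorphisms are $\Phi$-cocontinuous. In particular, every $f^a \colon TX \to A$ is $\Phi$-cocontinuous.
\end{corollary}

\begin{proof}
Since $f^a uj \cong f$, the lemma specifies a colimit for each $f \colon D \to A$ with $D \in \Phi$. Every colimiting cocone under $f$ is isomorphic to $f^a u$. A pseudomorphism $h \colon A \to B$ sends this to $h f^a u \cong (hf)^b u$, which is colimiting by the lemma again.
\end{proof}

\subsection{The comparison}

\begin{theorem}
The comparison $K \colon \COC \to \Alg$ is a biequivalence.
\end{theorem}

\begin{proof}
We claim that, for pseudoalgebras $A$ and $B$, forgetting structure is an isomorphism from $\Alg[A, B]$ to the category of $\Phi$-cocontinuous functors $A \to B$.

Let $h \colon A \to B$ be $\Phi$-cocontinuous. By Corollary~\ref{cocomplete}, both $(hf)^b$ and $h f^a$ are $\Phi$-cocontinuous functors from $TX$ to a $\Phi$-cocomplete category. So there is exactly one $\ol h_f$ satisfying (M2), and it is invertible. For $\alpha \colon h \tto k$ between such functors and $\beta \colon f \tto g$, we have
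\[
\alpha \beta^a \cdot \ol h_f = \ol k_g \cdot (\alpha \beta)^b,
\]
because both sides become $\alpha(\tilde a_g \cdot \beta)$ on restricting along $i$ and precomposing with $\tilde b_{hf}$. Taking $\alpha = 1$ shows that $\ol h$ is natural. Taking $\beta = 1$ shows that every natural transformation between $\Phi$-cocontinuous 1-cells of $\I$ that satisfy (M2) is a 2-cell of $\I$.

Apply this last statement to $\ol h_g \colon (hg)^b \tto h g^a$, whose source and target are $\Phi$-cocontinuous 1-cells $FY \to B$. The source satisfies (M2) by Lemma~\ref{unit}. So does the target, by (M2) for $h$ and for $g^a$:
\[
h \hat a_{g,f} i \cdot \ol h_{g^a f} i \cdot \tilde b_{h g^a f} = h(\hat a_{g,f} i \cdot \tilde a_{g^a f}) = h g^a \eta_f.
\]
Thus $\ol h_g$ is a 2-cell of $\I$, and $h$ satisfies (M1) by Lemma~\ref{dictionary}. Together with Corollary~\ref{cocomplete}, this proves the claim.

Since $UK$ is the forgetful 2-functor of $\COC$, the claim shows that $K$ is an isomorphism on hom-categories. Finally, the carrier of a pseudoalgebra $A$ is an object $A_0$ of $\COC$ by Corollary~\ref{cocomplete}. By the claim, its identity functor lifts to an isomorphism $A \cong KA_0$.
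\end{proof}

\end{document}
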